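\documentclass[10pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Non-ergodicity and nonlinear stability in no-slip billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a no-slip billiard, a spinning disc exchanges linear and angular momentum at
each collision with the wall. Cox, Feres and Zhang proved that polygonal no-slip
billiards are not ergodic. For curved walls they obtained linear stability of
certain period-$2$ orbits and left the nonlinear problem open.

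We prove that, for every positive moment of inertia of the disc:
(i) no Sinai billiard is ergodic, whatever the number, shape and position of its
dispersing scatterers;
(ii) no bounded simply connected table with smooth boundary is ergodic;
(iii) no table having a corner of angle less than $\pi$ between two dispersing or
two focusing sides is ergodic, and for almost every moment of inertia the sides
may be arbitrary smooth curves;
(iv) Wojtkowski's period-$2$ orbit between two equal circular scatterers is
Lyapunov stable throughout its elliptic range and also at the parabolic threshold.
\end{abstract}

\section{Introduction and main results}

A no-slip billiard describes a disc that flies freely in a planar table and trades
linear for angular momentum, without loss of energy, when it hits the wall. The
exchange is governed by an angle $\beta\in(0,\pi/2]$ determined by the mass
distribution of the disc. The system is reversible and preserves the usual billiard
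measure, but it is not Hamiltonian, and to our knowledge no ergodic example has been
established (see \cite{ACW}). We show that there is none among Sinai tables, whose
standard billiards are all ergodic, and none among smooth simply connected tables.

Broomhead and Gutkin \cite{BG} proved that orbits in a strip are bounded.
Wojtkowski \cite{W} found that the shortest period-$2$ orbit on a torus with one
circular scatterer is elliptic when the scatterer is large. The work closest to ours
is that of Cox, Feres and Zhang \cite{CFZ}. They proved non-ergodicity for polygons,
computed the multipliers of all period-$2$ orbits, and found elliptic ones near
curved corners and on the torus with one circular scatterer of any radius. On this
and numerical evidence they suggested that those curved tables are not ergodic
either. For the Sinai table this is sometimes quoted as a fact \cite{Galton}, but,
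as Ahmed, Cox and Wang point out \cite{ACW}, only linear stability had been proved.
We now go through the sections and their results.

Section~\ref{s:def} fixes notation. Section~\ref{s:two} recalls that period-$2$
orbits come in one-parameter families, writes the trace formula of \cite{CFZ} in
factored form, and derives a monotonicity identity along the families.

Sections~\ref{s:kam} and \ref{s:ell} contain the perturbation theory. The outcome
is that a period-$2$ orbit with Diophantine rotation angle is accumulated by a set
of invariant circles of positive measure (Theorem~\ref{t:dio}). No twist condition
is needed, so non-ergodicity can be read off from the linearization. The tools in
these two sections are classical in nature; we prove them in the form required.

The main results begin in Section~\ref{s:sinai}. Theorem~\ref{t:sinai} states that
\emph{for every $\beta$, the no-slip billiard on a flat torus with finitely many
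disjoint smooth dispersing scatterers is not ergodic}. The horizon may be finite.
In that case the nearly grazing orbits used in \cite{CFZ} can be blocked by other
scatterers, and even the existence of an elliptic orbit needs a new argument. We
obtain it by minimizing a tangent length.

In Section~\ref{s:smooth} we prove that \emph{for every $\beta$, a bounded simply
connected table with $C^\infty$ boundary is not ergodic} (Theorem~\ref{t:smooth}).
There is no convexity or genericity assumption. Holes are allowed if the outer
boundary is analytic, or contains no circular arc. Section~\ref{s:corner} extends
the non-ergodicity of polygons to curved corners and cusps
(Theorem~\ref{t:corner}).

Finally, Section~\ref{s:lyap} returns to Wojtkowski's orbit. Invariant circles do
not confine orbits in a three-dimensional phase space, but near this orbit they fit
together into closed surfaces. Theorem~\ref{t:lyap} states that \emph{the orbit
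between two scatterers of radius $R$ with centers at distance $L$ is Lyapunov stable
if and only if $L\cos^2(\beta/2)\le 2R$}.

The stronger suggestion in \cite{CFZ}, that every corner of angle less than $\pi$
carries small invariant \emph{open} sets, is not decided here. Nor do we treat the
flower-shaped tables proposed in \cite{ACW} as candidates for ergodicity.

\section{No-slip planar billiards}\label{s:def}

We refer to \cite{CF,CFZ} for the facts in this section. The table $\mathcal B$ is
the set of positions of the center of the disc. It is a compact domain in the plane
or in a flat torus, with piecewise smooth boundary; \emph{smooth} means $C^\infty$.
We parametrize the boundary by arclength $s$ with the table on the left, and write
$\tau$ for the unit tangent, $\nu$ for the inward normal, and $\tau'=\kappa\nu$.
Thus $\kappa<0$ on dispersing walls, which is opposite to the sign in \cite{CFZ}.

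Let $\gamma\in(0,1]$ be the radius of gyration of the disc divided by its radius.
Put
\[
\tan(\beta/2)=\gamma,\qquad a=\sin(\beta/2),\qquad c=\cos(\beta/2),
\]
so that $1/2\le c^2<1$. The uniform disc has $c^2=2/3$. A velocity is a unit vector
$v=\bar v+v^0e_0\in\R^2\oplus\R$, where $\bar v$ is the velocity of the center and
$v^0$ is the scaled spin. It is constant in flight. At a collision it undergoes the
half-turn
\[
v\mapsto 2\langle v,u\rangle u-v,\qquad u=ae_0+c\tau .
\]
Hence, if $v_n$ is the velocity after the $n$-th collision,
\begin{equation}\label{e:coll}
v_n+v_{n-1}=2p_nu_n,\qquad
p_n=\langle v_n,u_n\rangle=\langle v_{n-1},u_n\rangle .
\end{equation}

The reduced phase space consists of boundary points with outgoing velocities. It
has coordinates $s$, $p=\langle v,u\rangle$ and
$\sigma=\langle v,ce_0-a\tau\rangle$. The billiard map $T$ preserves the canonical
measure $ds\,dp\,d\sigma$, and
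\[
\mathcal RT\mathcal R=T^{-1},\qquad \mathcal R(s,p,\sigma)=(s,-p,\sigma).
\]

\begin{definition}
A \emph{regular set} is a set of positive measure that is a union of Lipschitz
circles, each invariant under $T^2$, on each of which $T^2$ is conjugate to a
rotation.
\end{definition}

A billiard with a regular set is not ergodic. Indeed, ergodicity would make almost
every orbit dense, while an orbit starting in a regular set stays on two Lipschitz
curves. Non-ergodicity passes to the billiard flow, and to the system that also
records the orientation of the disc.

\section{Period-$2$ orbits}\label{s:two}

A \emph{chord} is a segment $q_1q_2$ between smooth boundary points that points
strictly into the table at both ends. It is \emph{free} if it meets the boundary
nowhere else. Let $2y$ be its length, $e$ its unit direction and $e^\perp$ the
rotation of $e$ by $\pi/2$. Write
\[
\tau_1=\sin\phi_1\,e-\cos\phi_1\,e^\perp,\qquad
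\tau_2=\sin\phi_2\,e+\cos\phi_2\,e^\perp,\qquad |\phi_i|<\pi/2 .
\]
The chord is \emph{balanced} if $\phi_1=\phi_2=:\phi$. Equivalently, a circle is
tangent to the boundary at both ends; its radius is $r=y/\cos\phi$. Exchanging the
ends changes the sign of $\phi$. Balanced chords are the zeros of the symmetric
function
\[
\Psi(s_1,s_2)=\langle\tau_2-\tau_1,q_2-q_1\rangle .
\]
For a balanced chord define
\begin{equation}\label{e:hg}
h_i=\cos\phi\,(\cos\phi-\kappa_iy)=\cos^2\phi\,(1-\kappa_ir),\qquad
g_i=1-2c^2h_i,\qquad G=g_1g_2 .
\end{equation}
Since $\langle\tau_1,\tau_2\rangle=-\cos2\phi$, differentiation gives
$\partial\Psi/\partial s_i=2h_i$ at such a chord.

By \eqref{e:coll}, an orbit retraces its chord when $p_1=p_2=0$. Along any orbit,
\begin{equation}\label{e:dp}
p_{n+1}-p_n=\frac{c|\bar v_n|}{2y_n}\,\Psi(s_n,s_{n+1}).
\end{equation}
So a free balanced chord carries a period-$2$ orbit, whose spin is the unique root
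of $p_1=av^0+c\sqrt{1-(v^0)^2}\sin\phi=0$. This root is simple. The next statement
is the trace formula of \cite[Section~9]{CFZ}; we include a short derivation in the
present conventions.

\begin{proposition}\label{p:trace}
Near a free balanced chord with $(h_1,h_2)\ne(0,0)$, these period-$2$ states form a
smooth curve. The eigenvalues of $dT^2$ are $1,\lambda,\lambda^{-1}$, where
$\lambda+\lambda^{-1}=4G-2$.
\end{proposition}

\begin{proof}
In the coordinates $(s_1,s_2,v^0)$, equation \eqref{e:dp} and the simplicity of the
root show that $dp_1$ and $dp_2$ are independent. This gives the curve. Now
linearize along the orbit, reading the indices of $h$ and $g$ modulo $2$. The
vectors $\bar v_n$ and $-\bar v_{n-1}$ point from $q_n$ to $q_{n+1}$ and $q_{n-1}$,
and differ by $2cp_n\tau_n$. Taking components along $e^\perp$ gives
$\delta s_{n+1}-\delta s_{n-1}=-4cy\,\delta p_n/|\bar v|$. By \eqref{e:dp},
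\[
\delta p_{n+1}-2\delta p_n+\delta p_{n-1}
=\frac{c|\bar v|}{y}h_{n+1}(\delta s_{n+1}-\delta s_{n-1})
=-4c^2h_{n+1}\delta p_n .
\]
Thus $\delta p_{n+1}+\delta p_{n-1}=2g_{n+1}\delta p_n$. Two steps of this
recurrence have determinant $1$ and trace $4g_1g_2-2$.
\end{proof}

The orbit is \emph{elliptic} when $0<G<1$. Its \emph{rotation angle}
$\omega\in(0,\pi)$ is then given by $G=\cos^2(\omega/2)$.

We move along a family of balanced chords by the flow $\dot s_1=-h_2$,
$\dot s_2=h_1$. The angle from $\tau_1$ to $\tau_2$ is $\pi-2\phi$, so
\begin{equation}\label{e:flow}
2\dot y=(h_1+h_2)\sin\phi,\qquad 2\dot\phi=-\kappa_1h_2-\kappa_2h_1 .
\end{equation}
Substituting $\kappa_i=(\cos^2\phi-h_i)/(y\cos\phi)$, we find that the derivatives
of $y^{-2}$ and $y^{-2}\cos^2\phi$ are $-(h_1+h_2)y^{-3}\sin\phi$ and
$-2h_1h_2y^{-3}\sin\phi$. Two combinations of them will be used.

\begin{lemma}\label{l:mono}
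Along a family of balanced chords,
\[
\Big(\frac{\sin^2\phi}{y^2}\Big)^{\textstyle\cdot}
=-\frac{\sin\phi}{y^3}\,(h_1+h_2-2h_1h_2),\qquad
\Big(\frac{1-c^2\cos^2\phi}{y^2}\Big)^{\textstyle\cdot}
=-\frac{\sin\phi}{2c^2y^3}\,(1-G).
\]
\end{lemma}

\section{Invariant circles of reversible maps}\label{s:kam}

This section does not involve billiards and has its own notation. We prove a version
of the reversible twist theorem of Moser and Sevryuk \cite{Moser,Sev,Sev2}; see also
\cite{LQY}. We need it for smooth maps, with small twist, additional neutral
variables and Lipschitz dependence on the frequency. The proof is a Nash--Moser
iteration \cite{Ham} for the parametrization of the invariant set, as in \cite{LGJV}.

Let $\T=\R/2\pi\mathbb Z$ and $X=(\theta,\eta,\mu)\in\T\times\T^m\times\R$, and put
$\iota X=(-\theta,\eta,\mu)$. Subscripts $\theta,\eta,\mu$ denote components. A
vector function is \emph{symmetric} if its $\theta$-component is odd in $\theta$ and
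its other components are even. It is \emph{antisymmetric} if the parities are the
opposite ones.

A map $X\mapsto X'$ that is $C^1$-close to a rotation of $\theta$ can be written in
\emph{midpoint form}, $X'-X=\mathcal F(\bar X)$ with $\bar X=(X+X')/2$. If $\iota$
reverses the map, then $\iota X'$ is sent to $\iota X$. Hence
$\mathcal F\circ\iota=-\iota\mathcal F$, that is, $\mathcal F$ is antisymmetric.
This property survives multiplication by a cutoff independent of $\theta$. We
therefore study maps
\begin{equation}\label{e:mid}
X'-X=(\omega+\eps\bar\mu)e_\theta+\eps f(\bar X),\qquad 0<\eps\le1,
\end{equation}
with $f$ small and antisymmetric. By the contraction principle, \eqref{e:mid}
determines $X'$ from $X$.

For $0<\delta<1$ and an integer $\chi\ge2$, let
\[
\Lambda=\big\{\lambda\in[-1,1]:\ |2\sin(j(\omega+\eps\lambda)/2)|\ge
\eps\delta j^{-\chi}\ \text{ for all } j\ge1\big\}.
\]
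The $j$-th condition removes at most $3j$ intervals of length
$O(\delta j^{-\chi-1})$. It therefore removes measure $O(\delta j^{-\chi})$,
uniformly in $\omega$ and $\eps$.

\begin{proposition}\label{p:kam}
There are $r_0$ and $\delta_0>0$, depending only on $m,\chi,\delta$, with the
following property. If $f$ is smooth and antisymmetric and
$\|f\|_{C^{r_0}}\le\delta_0$, there is a map $K=\mathrm{id}+k$ on
$\T^{1+m}\times\Lambda$ such that \eqref{e:mid} sends $K(\theta,\eta,\lambda)$ to
$K(\theta+\omega+\eps\lambda,\eta,\lambda)$. Each component of $k$ has supremum norm
and Lipschitz constant at most $1/100$.
\end{proposition}

\begin{proof}
Put $\alpha=\omega+\eps\lambda$. For a function $k$ on $\T^{1+m}\times\Lambda$ write
\[
k^\pm=k(\theta\pm\alpha/2,\eta,\lambda),\qquad
Mk=\tfrac12(k^++k^-),\qquad Dk=\eps^{-1}(k^+-k^-).
\]
The operator $M$ preserves parity and $D$ reverses it. On functions of zero
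$\theta$-mean, in particular on odd functions, $D$ has an inverse with Fourier
multiplier $\eps/(2i\sin(j\alpha/2))$. We seek a symmetric zero of
\[
E=E(k)=Dk-(Mk_\mu)e_\theta-f(\mathrm{id}+Mk).
\]
Note that $E$ is antisymmetric when $k$ is symmetric.

\emph{The linearized equation.} The derivative of $E$ is $Lv=Dv-A\,Mv$, where
$A=e_\theta e_\mu^{t}+f'(\mathrm{id}+Mk)$. Let $i$ run over the $1+m$ torus
variables, and let $P$ be the matrix with columns $\partial_iK$ and $e_\mu$. We have
$L\partial_iK=\partial_iE$ and $Le_\mu=-Ae_\mu$. The product rules
\[
D(Pw)=DP\,Mw+MP\,Dw,\qquad M(Pw)=MP\,Mw+\tfrac14\eps^2DP\,Dw
\]
then give
\[
L(Pw)=Q\,(Dw-b\,Mw_\mu)+\sum_i\partial_iE\,Mw_i,
\qquad Q=MP-\tfrac14\eps^2A\,DP,\quad b=Q^{-1}Ae_\mu .
\]
The matrices $P$ and $Q$ are close to the identity and preserve the two parity
classes, while $A$ and $DP$ exchange them. So $b$ is antisymmetric and close to
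$e_\theta$, and $g=-Q^{-1}E$ is antisymmetric.

We solve $Dw-b\,Mw_\mu=g$ exactly. Since $b_\mu$ is odd, we may define
\[
n=\exp D^{-1}\Big(\frac2\eps\operatorname{artanh}\frac{\eps b_\mu}2\Big),\qquad
\tilde n=(1-\eps b_\mu/2)\,n^+=(1+\eps b_\mu/2)\,n^- .
\]
Both functions are even and close to $1$, and
$D(nz)-b_\mu M(nz)=\tilde n\,Dz$ for every function $z$. Set
\[
w_\mu=n\big(D^{-1}(g_\mu/\tilde n)+z_0(\eta,\lambda)\big),\qquad
w_i=D^{-1}(g_i+b_i\,Mw_\mu).
\]
All arguments of $D^{-1}$ here are odd, except the one for $i=\theta$. We choose
$z_0$ so that this one has zero $\theta$-mean, which is possible because
$b_\theta Mn$ is close to $1$. Then $v=Pw$ is symmetric and
\begin{equation}\label{e:newton}
E+Lv=\sum_i\partial_iE\,Mw_i .
\end{equation}

\emph{Estimates.} Let $\|k\|_r$ be the supremum over $\lambda$ of the
$C^r(\T^{1+m})$ norm of $k$, plus the Lipschitz constant of
$\lambda\mapsto k\in C^r$. Put $|k|_r=\|k\|_r+\|Dk\|_r$. The norms $\|\cdot\|_r$
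obey the usual interpolation inequalities and tame estimates for products and
compositions, as one sees by applying the $C^r$ versions to difference quotients.
Shifts lose one derivative. The multiplier of $D^{-1}$ is bounded by
$|j|^\chi/\delta$ and has Lipschitz constant at most $|j|^{2\chi+1}/\delta^2$ on
$\Lambda$. So $D^{-1}$ loses at most $2\chi+3$ derivatives. All constants are
independent of $\omega$ and $\eps$.

The functions $E$, $w$ and $v$ are built from $k$, $Dk$ and $f$ by a fixed finite
number of these operations, derivatives and averages. So is $Dv=Lv+A\,Mv$, by
\eqref{e:newton}. Moreover $w$ is linear in $E$. Hence there are integers $d\ge2$
and $r_0$ such that, while $|k|_d$ and $\|f\|_{C^{r_0}}$ stay below a fixed small
constant,
\[
\|E\|_{20d}+|v|_{19d+1}\le CB,\qquad |v|_1+\|w\|_1\le C\|E\|_d,
\qquad\text{where } B=1+|k|_{20d+1}.
\]
Let $S_N$ be the standard smoothing at frequency $N$, by convolution with a kernel
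that is even in each torus variable. It preserves parity and commutes with $D$.
Replace $k$ by $k+S_Nv$. The new error is the sum of \eqref{e:newton}, the term
$-L(1-S_N)v$, and a quadratic Taylor remainder. Therefore
\[
B_{\rm new}\le CN^dB,\qquad
\|E_{\rm new}\|_0\le C\|E\|_d^2+CN^{-19d}B .
\]

\emph{Iteration.} Start with $k=0$ and a large $N=N_0$, and replace $N$ by $N^{3/2}$
after each step. We claim that $\|E\|_0\le N^{-2d}$ and $B\le N^{3d}$ at every step.
This holds initially if $\delta_0$ is small. If it holds at one step, interpolation
gives $\|E\|_d\le CN^{-7d/4}$. Then $\|E_{\rm new}\|_0\le CN^{-7d/2}\le N^{-3d}$ and
$B_{\rm new}\le CN^{4d}\le N^{9d/2}$, as required. Interpolating between $|v|_0$ and
$|v|_{19d}$ gives $|v|_d\le CN^{-3d/2}$. So the corrections are summable in
$|\cdot|_d$, with a sum that is as small as we wish for large $N_0$. The smallness
assumption thus persists, and the limit is the desired $k$.
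\end{proof}

\begin{corollary}\label{c:torus}
Let $\Omega(z,\varrho)$ be smooth and positive on $\R^2\setminus0$, with
$\Omega(tz,t^j\varrho)=t^l\Omega(z,\varrho)$ for $t>0$ and some $j,l>0$. Let
$F_\eps$ be maps reversed by $\theta\mapsto-\theta$ such that
\[
F_\eps(\theta,z,\varrho)=(\theta+\omega+\eps\Omega(z,\varrho),z,\varrho)+o(\eps),
\]
with all derivatives, on compact subsets of $\T\times(\R^2\setminus0)$. Then, for
small $\eps$, the map $F_\eps$ has an invariant Lipschitz $2$-torus separating
$\{\Omega\le3\}$ from $\{\Omega\ge5\}$.
\end{corollary}

\begin{proof}
Use the coordinate $\mu=\Omega-4$ and an angle $\eta$ along the level curves of
$\Omega$. After a cutoff outside $|\mu|\le2$, the midpoint form is \eqref{e:mid},
with $\omega+4\eps$ in place of $\omega$ and with $f\to0$ in every $C^r$. Take
$\chi=2$, and fix $\delta$ so small that $\Lambda$ always contains some
$\lambda\in[-\frac12,\frac12]$. The torus is $K(\T^2\times\{\lambda\})$, which is a
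graph over $\T^2$.
\end{proof}

\section{Invariant circles near elliptic orbits}\label{s:ell}

An angle $\omega$ is \emph{Diophantine} if
$|2\sin(j\omega/2)|\ge2\delta j^{-\chi_0}$ for all $j\ge1$, for some
$\delta\in(0,1)$ and some positive integer $\chi_0$. Almost every angle is
Diophantine. The next theorem is a reversible, three-dimensional counterpart of
Herman's theorem on Diophantine fixed points of area-preserving maps \cite{FK}. The
device of adding a frequency parameter and eliminating it afterwards is also
Herman's.

\begin{theorem}\label{t:dio}
Every neighborhood of an elliptic period-$2$ state with Diophantine rotation angle
contains a regular set.
\end{theorem}

\begin{proof}
\emph{Polar coordinates.} The curve of period-$2$ states lies in $\{p=0\}$, so it
can be straightened by a change of $(s,\sigma)$ alone. The elliptic plane of $dT^2$
is invariant under $\mathcal R$, which reverses the rotation on it. After a linear
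change we thus have coordinates $(z,\zeta)\in\R\times\mathbb C$, centered at the
given state, in which $T^2$ fixes the $z$-axis pointwise and
\[
dT^2_0(z,\zeta)=(z,e^{i\omega}\zeta),\qquad
\mathcal R(z,\zeta)=(z,\bar\zeta).
\]
Write $\zeta=\varrho e^{i\theta}$, allowing $\varrho$ to have either sign. As the
axis is fixed, the image of $\zeta$ is $\varrho e^{i(\theta+\omega)}U$, where
$U(\theta,z,\varrho)$ is smooth and $U(\theta,0,0)=1$. So $T^2$ has a smooth
\emph{polar lift}, with $\theta'=\theta+\omega+\arg U$ and $\varrho'=\varrho|U|$.
It is reversed by $\theta\mapsto-\theta$.

Put $(z,\varrho)=t\eta$. As $t\to0$, the lift converges on $|\eta|\le3$, with all
derivatives, to the rotation by $\omega$. Write its midpoint form as
$\omega e_\theta+f$. Cut $f$ off between $|\eta|=2$ and $|\eta|=5/2$, and regard
$\eta$ as a point of $\T^2$. Note that $f(\theta,0)=0$.

\emph{The extra parameter.} Adjoin a variable $\mu$, with $f$ independent of $\mu$
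and $f_\mu=0$. This gives a map \eqref{e:mid} with $\eps=1$ and $m=2$. It preserves
$\mu$, and on $\mu=0$ it is the cut-off lift. For small $t$,
Proposition~\ref{p:kam} applies with $\chi=\chi_0+3$.

We have $0\in\Lambda$. If $\lambda$ violates the $j$-th condition defining
$\Lambda$, then $j|\lambda|\ge\delta j^{-\chi_0}$. Summing over the $j$ that can
occur, we find that $[-x,x]\setminus\Lambda$ has measure
$O(x^{(\chi_0+2)/(\chi_0+1)})$. So $0$ is a density point of $\Lambda$.

Since $\mu$ is preserved and the rotations are irrational, $k_\mu$ does not depend
on $\theta$. Extend the components of $k$ to all $\lambda\in\R$, keeping their
bounds and this property. The equation $\lambda+k_\mu(\eta,\lambda)=0$ has a unique
solution $\lambda(\eta)$, with Lipschitz constant at most $1/99$. For each $\eta$ in
the closed set
\[
Y=\{\eta:\ |\eta|\le1,\ \lambda(\eta)\in\Lambda\},
\]
the circle $\theta\mapsto K(\theta,\eta,\lambda(\eta))$ lies in $\mu=0$. The lift
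preserves it and acts on it as a Diophantine rotation.

\emph{The set $Y$ has positive measure.} By contraction, there is a small $\eta_0$
with $\eta_0+k_\eta(0,\eta_0,0)=0$. The orbit of $K(0,\eta_0,0)$ has rotation number
$\omega$. It also lies in $\eta=0$, where $f$ vanishes, so its rotation number is
$\omega+k_\mu(\eta_0,0)$. Hence $\lambda(\eta_0)=0$.

Suppose that $Y$ is null. The Lipschitz function
$\eta\mapsto\int_0^{\lambda(\eta)}\mathbf 1_\Lambda$ on the unit disc is locally
constant off $Y$. It is therefore constant, and its value is $0$. As $0$ is a density
point of $\Lambda$, this forces $\lambda(\eta)\equiv0$. Then $Y$ is the whole disc,
a contradiction.

Finally, $(\theta,\eta)\mapsto K(\theta,\eta,\lambda(\eta))$ is bi-Lipschitz, so the
circles over $Y$ fill a set of positive measure. The lift preserves the sign of
$\varrho$. Hence the circles lying in one of the halves $\varrho>0$, $\varrho<0$
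fill positive measure, and on each half polar coordinates are a diffeomorphism.
\end{proof}

\begin{corollary}\label{c:crit}
If the values of $G$ on free balanced chords cover an open subinterval of $(0,1)$,
then the billiard has a regular set and is not ergodic.
\end{corollary}

\section{Sinai billiards}\label{s:sinai}

A \emph{Sinai table} is a flat torus with a finite, nonempty collection of
scatterers removed. The scatterers are disjoint compact convex sets whose boundaries
are smooth, with nowhere vanishing curvature. We lift the table to the plane and
count distinct lifts as distinct scatterers.

Fix two scatterers and, for the moment, ignore the others. A balanced chord from the
first to the second has $h_i>0$, and $\dot\phi>0$ by \eqref{e:flow}. Those with
$|\phi|$ bounded away from $\pi/2$ form a compact set, and the only one with
$\phi=0$ is the shortest segment. So they form a single family, parametrized by
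$\phi\in(-\pi/2,\pi/2)$, and $y$ increases with $|\phi|$. For $\phi\ne0$, the
tangent lines at $q_1$ and $q_2$ meet at a point $P$ with
\[
|Pq_1|=|Pq_2|=t:=y/|\sin\phi| .
\]
As $\phi\to0$ we have $t\to\infty$. As $|\phi|\to\pi/2$ we have $h_i\to0$, so $t$
eventually increases, by Lemma~\ref{l:mono}. Thus $t$ attains a minimum on the
family. Also, $2t$ is at least the distance between the scatterers, and up to
translation only finitely many pairs are within a given distance. So $t$ attains a
minimum $t_*$ over \emph{all} pairs.

Let the minimum be attained by the pair $S_1,S_2$ at the angle $\phi_*$. We order
the pair so that $\phi_*>0$. By Lemma~\ref{l:mono},
\begin{equation}\label{e:crit}
h_1+h_2=2h_1h_2\qquad\text{at }\phi=\phi_* .
\end{equation}

\begin{lemma}\label{l:tan}
If a segment $ZA$ is tangent to a scatterer $S$ at $Z$, and $A$ belongs to another
scatterer $S'$, then $|ZA|>t_*$.
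\end{lemma}

\begin{proof}
Suppose first that $S'$ meets the open half-plane bounded by the line $ZA$ and
opposite to $S$. In that half-plane, inflate a disc tangent to the line at $Z$ until
it touches $S'$, at a point $Z'$. The chord $ZZ'$ is balanced. The tangent line at
$Z'$ strictly separates $Z$ from $S'\setminus\{Z'\}$, and $A\ne Z'$. So this line
crosses $ZA$ at an interior point $P$, and $|ZA|>|ZP|\ge t_*$.

Otherwise $S'$ is tangent to the line at $A$, on the same side as $S$. Roll the line
on $S$ through a small angle $\epsilon$ so that it cuts $S'$. The point $Z$ moves by
$O(\epsilon)$, while the first point of $S'$ on the line advances toward $Z$ by an
amount of order $\sqrt\epsilon$. This gives a shorter segment to which the first
case applies.
\end{proof}

\begin{lemma}\label{l:free}
The balanced chords from $S_1$ to $S_2$ with $0\le\phi\le\phi_*$ are free.
\end{lemma}

\begin{proof}
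These chords have $y\le t_*\sin\phi_*<t_*$. If one were tangent to a third scatterer
$S_3$, the segment from the point of tangency to the nearer end would contradict
Lemma~\ref{l:tan}. So the set of $\phi\in[0,\phi_*]$ whose chord meets $S_3$ is both
open and closed. It suffices to show that it does not contain $\phi_*$.

Suppose that the chord $q_1q_2$ at $\phi_*$ crosses $S_3$. By Lemma~\ref{l:tan},
$S_3$ misses the sides $q_1P$ and $q_2P$ of the triangle $q_1Pq_2$. Hence the part of
$S_3$ on the same side of the line $q_1q_2$ as $P$ lies in this triangle. So does the
convex hull of that part together with $q_1$ and $q_2$. The perimeter of the hull is
therefore at most $2y+2t_*$. Its boundary contains the chord and two segments
$q_1Z_1$, $q_2Z_2$ tangent to $S_3$ at $Z_1$, $Z_2$. One of these has length at most
$t_*$, contrary to Lemma~\ref{l:tan}.
\end{proof}

\begin{theorem}\label{t:sinai}
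For every Sinai table and every $\beta\in(0,\pi/2]$, the no-slip billiard has a
regular set. In particular, it is not ergodic.
\end{theorem}

\begin{proof}
We compare $G$ at the two ends of the family in Lemma~\ref{l:free}. At $\phi=0$ we
have $h_i>1$, so $g_i<1-2c^2=-\cos\beta\le0$ and $G>\cos^2\beta$. At $\phi_*$,
equation \eqref{e:crit} and the inequality of arithmetic and geometric means give
$h_1h_2\ge1$. Hence
\[
G=1-2c^2(h_1+h_2)+4c^4h_1h_2=1-h_1h_2\sin^2\beta\le\cos^2\beta .
\]
So $G$ takes all values in an interval with left end $\cos^2\beta\in[0,1)$, and
Corollary~\ref{c:crit} applies.
\end{proof}

\section{Billiards with smooth boundary}\label{s:smooth}

Here the elliptic orbits come from maxima of the curvature. Since such maxima can be
very degenerate, we avoid Taylor expansions. On an arc with $\kappa>0$ we use the
tangent angle $\vartheta$ as parameter and put $\rho=1/\kappa$. If the ends of a
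chord are $\vartheta_{1,2}=\bar\vartheta\mp\psi$, with $0<\psi<\pi$, then
\begin{equation}\label{e:int}
\Psi=2\sin\psi\int_{\vartheta_1}^{\vartheta_2}
\rho\,\sin(\vartheta-\bar\vartheta)\,d\vartheta,
\qquad\text{and if }\Psi=0,\quad
r=\frac1{2\sin\psi}\int_{\vartheta_1}^{\vartheta_2}
\rho\,\cos(\vartheta-\bar\vartheta)\,d\vartheta .
\end{equation}
In particular, a short arc on which $\kappa$ is strictly monotone has no balanced
chord.

Let $\mathcal C$ be a smooth boundary component that is not a circle. A \emph{peak}
is a connected component $J$ of a level set $\{\kappa=\kappa_0\}$ in $\mathcal C$,
with $\kappa_0>0$, such that $\kappa\le\kappa_0$ near $J$. It is a point or a
circular arc.

\begin{lemma}\label{l:peak}
Let $I$ be a compact arc of total turning less than $\pi$ that contains a peak $J$
in its interior, and suppose $0<\kappa\le\kappa_0$ on $I$. Then some balanced chord
with ends in $I$ has $h_1,h_2>0$.
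\end{lemma}

\begin{proof}
Arrange that $|\vartheta|<\pi/2$ on $I$. Let $\rho_0=1/\kappa_0$, and let $\rho_0+F$
be the support function of $I$ with respect to the center of curvature of $J$. Then
$F''+F=\rho-\rho_0\ge0$, and $F=F'=0$ on $J$. By variation of constants, $F>0$ on
$I\setminus J$. By Sard's theorem there are arbitrarily small $\epsilon>0$ for which
$r=\rho_0+\epsilon$ is a regular value of $\rho$. Put
\[
x=\tan\vartheta,\qquad W(x)=\frac{F-\epsilon}{\cos\vartheta},
\qquad\text{so that}\quad W''(x)=(\rho-r)\cos^3\vartheta .
\]
Under this substitution, support functions of circles of radius $r$ become affine
functions of $x$.

At a point $x_0$ of $J$ we have $W<0$ and $W''<0$. So the convex envelope of $W$
yields an affine function $l\le W$ that touches $W$ at points $x_1<x_0<x_2$. At one
of them $W$ is negative. As $\epsilon\to0$, that point approaches $J$, so it is
interior to $I$, and $W$ and $W'$ tend to $0$ there. Thus $l\to0$. At the ends of
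$I$, $W$ stays bounded away from $0$, so both contact points are interior.

At each of them $W-l$ has a minimum, so $W''\ge0$. Equality would force $W'''=0$,
which is impossible because $r$ is a regular value. Hence a circle of radius $r$ is
tangent to $I$ at two points where $\rho>r$. Now use \eqref{e:hg}.
\end{proof}

\begin{lemma}\label{l:short}
Suppose that $\kappa(s_0)>0$ and that every neighborhood of $s_0$ in $\mathcal C$
contains a peak. Then the billiard has a regular set.
\end{lemma}

\begin{proof}
Since $\mathcal C$ is not a circle, $s_0$ is interior to a compact arc $I$ on which
$\kappa>0$ and at whose ends $\kappa'\ne0$. Consider balanced chords with ends
$s_1<s_2$ in $I$. If $y_1$ is small, those with $y\le y_1$ are free and have
$\phi>\pi/4$ and $h_i=O(y^2)$. By the remark after \eqref{e:int}, none of them has
an end on $\partial I$.

Lemma~\ref{l:peak} gives such a chord with $y<ay_1$ and with $h_1,h_2$ positive and
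small, so that $0<G<1$. Follow its family backward in time for as long as $y<y_1$.
Suppose that $G$ is constant along the way. By Lemma~\ref{l:mono}, the function
$V=(1-c^2\cos^2\phi)/y^2$ increases. Since $a^2y^{-2}\le V\le y^{-2}$, the
half-length $y$ never reaches $y_1$, and the ends stay in $I$. Since $G<1$ is
constant and $h_i=O(y^2)$, $y$ is also bounded away from $0$. So the family continues
for all negative time within a compact set. But then $V$ grows at a rate bounded away
from $0$, which is absurd. Hence $G$ is not constant, and Corollary~\ref{c:crit}
applies.
\end{proof}

We also need the lemma behind the theorem of Pestov and Ionin: \emph{a smooth simple
closed plane curve has a point whose osculating disc is contained in the closed
region bounded by the curve} \cite[Key lemma]{PZ}.

\begin{theorem}\label{t:smooth}
Let $\mathcal B$ be a bounded planar table with smooth boundary. Suppose that
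$\mathcal B$ is simply connected, or that its outer boundary is a circle, or that its
outer boundary contains no circular arc. Then, for every $\beta\in(0,\pi/2]$, the
no-slip billiard has a regular set and is not ergodic.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the outer boundary. If it is a circle, a flight from $\mathcal C$
to $\mathcal C$ preserves $p$ and $\sigma$, and a collision changes the sign of
$\sigma$. For an open set of $(p,\sigma)$ the chords are too short to meet a hole,
and $T^2$ rotates the circle on which $(p,\sigma)$ is constant.

Now suppose that $\mathcal C$ is not a circle. A one-point peak satisfies the
hypothesis of Lemma~\ref{l:short}. If $\mathcal C$ has no circular arc, a maximum
point of $\kappa$ is such a peak. So we may assume that $\mathcal B$ is simply
connected, and that every point with $\kappa>0$ has a neighborhood containing no
peak. In a small such neighborhood, $\kappa$ attains its maximum over each subinterval
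at an end. Hence $\kappa$ is monotone on either side of the point.

Take a point whose osculating disc, of radius $\rho_0$, lies in $\mathcal B$. Let $J$
be its component in $\{\kappa=1/\rho_0\}$. Just beyond each end of $J$ the curvature
is monotone. It must be smaller than $1/\rho_0$ there, since $\mathcal C$ does not
enter the disc. So $J$ is a peak, and thus an arc $|\vartheta|\le b$ with $0<b<\pi$.
On both sides of it, $\rho-\rho_0$ is positive and nondecreasing in $|\vartheta|$.

Consider chords with $\vartheta_1=-b-\xi_1$ and $\vartheta_2=b+\xi_2$, where
$\xi_i\ge0$ and $\xi=\xi_1+\xi_2>0$ is small. They are free, being close to a chord
of the inscribed disc. Let $E_i$ be the integral of $\rho-\rho_0$ over the added
interval of length $\xi_i$. By \eqref{e:int},
\[
\frac{\Psi}{2\sin\psi}=(\sin b+o(1))E_2-(\sin b+o(1))E_1 .
\]
So $\Psi$ has a zero on each segment $\xi_1+\xi_2=\xi$. At any such zero $E_1$ and
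$E_2$ are positive and comparable. By \eqref{e:int} and monotonicity, for $i=1,2$,
\[
|r-\rho_0|\le CE_i\le C\xi_i\,(\rho(\vartheta_i)-\rho_0)<\rho(\vartheta_i)-\rho_0 .
\]
Thus $h_1,h_2>0$. The derivative of $\Psi$ along the segment is then
$2h_1\rho(\vartheta_1)+2h_2\rho(\vartheta_2)>0$ at every zero. So the zero is unique
and depends continuously on $\xi$. As $\xi\to0$ we have $h_i\to0$, so $G<1$ and
$G\to1$. Corollary~\ref{c:crit} applies.
\end{proof}

\section{Billiards with corners}\label{s:corner}

Let two sides, each smooth up to the vertex, meet at an inner angle
$2\phi_0\in[0,\pi)$. The value $\phi_0=0$ corresponds to a cusp. Let $k_1,k_2$ be
the curvatures of the sides at the vertex, and put $g_0=1-2c^2\cos^2\phi_0\in(-1,1)$.

Measure arclength from the vertex. The function $\Psi(-s,\lambda s)/s$ is smooth up
to $s=0$, where it equals $2(\lambda-1)\cos^2\phi_0$. The implicit function theorem
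gives a family of balanced chords with $s_1=-s$ and $s_2=s+O(s^2)$. They are nearly
perpendicular to the bisector, and so are free for small $s$. Along the family,
\[
\frac{dy}{ds}=(1+O(s))\sin\phi,\qquad
\frac{d\phi}{ds}=-\frac{k_1+k_2}2+O(s),\qquad G\to g_0^2\ \text{ as } s\to0.
\]
Suppose that $k_1+k_2\ne0$. Then $\sin\phi\ne0$ for small $s>0$, even at a cusp, and
$d(\cos^2\phi)/dy$ tends to $(k_1+k_2)\cos\phi_0$. Put $x=2c^2y\cos\phi_0$. From
\eqref{e:hg} we obtain
\begin{equation}\label{e:corner}
g_1=g_0-k_2x+o(x),\qquad g_2=g_0-k_1x+o(x).
\end{equation}

\begin{theorem}\label{t:corner}
A table with such a corner has regular sets arbitrarily close to the vertex, and is
not ergodic, in each of the following cases:
\begin{enumerate}
\item[(a)] $k_1k_2>0$;
\item[(b)] $k_1+k_2\ne0$ and $2\cos^2(\beta/2)\cos^2\phi_0\ne1$;
\item[(c)] the sides are arbitrary, and $\beta$ lies outside a null set that depends
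only on $\phi_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (b), \eqref{e:corner} gives $G=g_0^2-g_0(k_1+k_2)x+o(x)$, with $g_0\ne0$. In
case (a), either (b) holds, or $g_0=0$ and $G=k_1k_2x^2+o(x^2)$. In both cases $G$ is
nonconstant, with values in $(0,1)$, arbitrarily near the vertex. So Diophantine
angles occur there, and Theorem~\ref{t:dio} applies.

For almost every $\beta$ we have $g_0^2=\cos^2(\omega/2)$ with $\omega$ Diophantine.
Near the vertex, $G$ is then either identically $g_0^2$ or takes an interval of values
in $(0,1)$. Either way Theorem~\ref{t:dio} applies, which proves (c).
\end{proof}

If $g_0=0$ and $k_1k_2<0$, then \eqref{e:corner} gives $G<0$, and the orbits across
the corner are hyperbolic. This case, which for the uniform disc occurs at the angle
$\pi/3$, must also be excepted from the linear argument for corners in
\cite[Section~9]{CFZ}.

\section{Lyapunov stability in the presence of curvature}\label{s:lyap}

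Consider two circular scatterers of radius $R$ centered at $(\mp L/2,0)$, with
$\ell=L/R>2$. Assume that the shortest segment between them is free. Write the
collision points as $(\mp(L/2-R\cos x_n),R\sin x_n)$, with even $n$ on the left. Then
$\tau_n=(\sin x_n,(-1)^{n+1}\cos x_n)$.

Let $Y_n$ be the vertical component of $\bar v_n$, and put $P_n=(-1)^{n+1}p_n$. The
quantity $R\langle\bar v,\tau\rangle$ is the clockwise angular momentum about the
center of the scatterer. During a flight, its value for the right center exceeds its
value for the left center by $LY_n$. Together with the vertical component of
\eqref{e:coll}, this gives
\[
P_{n+1}+P_n=c\ell\,Y_n,\qquad Y_n+Y_{n-1}=2cP_n\cos x_n .
\]
Eliminating $Y$, we obtain the exact recurrence
\begin{equation}\label{e:rec}
P_{n+1}+P_{n-1}=2\Gamma(x_n)P_n,\qquad \Gamma(x)=c^2\ell\cos x-1 .
\end{equation}

Reflections of the plane act on states, reversing the spin. Let $S$ be $T$ followed by
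the reflection that exchanges the two scatterers. It is a local map at the left
scatterer, and $S^2=T^2$. Put
\[
Q_n=\tfrac12(P_{n+1}-P_{n-1})=c\ell\,(Y_n-cP_n\cos x_n).
\]
Since $a>0$, the functions $(x,P,Y)$ are coordinates near the periodic state, and
hence so are $(x,P,Q)$. In the latter, $\mathcal R$ changes the sign of $P$ only. The
reflection in the line of centers changes all three signs, so $S$ is an odd map.

If $H\approx1$ is the horizontal speed, the slope of a flight gives
$\sin x'-\sin x=(\ell-\cos x-\cos x')Y/H$. Therefore $S$ is given by
\begin{equation}\label{e:S}
x'=x+(P+P')B(x,P,Q),\qquad P'=\Gamma(x)P+Q,\qquad Q'=\Gamma(x')P'-P,
\end{equation}
where $B$ is smooth and $b:=B(0)=(\ell-2)/(c\ell)>0$. The $x$-axis consists of fixed
points.

\begin{theorem}\label{t:lyap}
For every $\beta\in(0,\pi/2]$, the period-$2$ orbit along the line of centers is
Lyapunov stable in the reduced phase space if and only if $L\cos^2(\beta/2)\le2R$. In
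that case it has arbitrarily small invariant open neighborhoods.
\end{theorem}

\begin{proof}
If $c^2\ell>2$, then $\Gamma(0)>1$, so $dS_0$ has an eigenvalue greater than $1$ and
the orbit is unstable. In the other two cases we bring a rescaled polar lift of $S$ to
the form required by Corollary~\ref{c:torus}.

\emph{The elliptic case $c^2\ell<2$.} Since $c^2\ge1/2$ and $\ell>2$, we have
$\Gamma(0)=\cos\omega$ with $0<\omega<\pi/2$. In particular, $e^{ij\omega}\ne1$ for
$1\le j\le4$. Put
\[
\zeta=Q+iP\sin\omega,\qquad z=x+mQ,\qquad m=\frac b{1-\cos\omega}>0 .
\]
By \eqref{e:S}, $dS_0(z,\zeta)=(z,e^{i\omega}\zeta)$. Take the polar lift, as in the
proof of Theorem~\ref{t:dio}, and replace $(z,\varrho)$ by $(tz,t\varrho)$. Because
$S$ is odd, its midpoint form is
\[
X'-X=\omega e_\theta+t^2f_2(\bar X)+O(t^3),\qquad X=(\theta,z,\varrho).
\]
Here $f_2$ comes from the cubic terms of $S$, so it is a trigonometric polynomial of
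degree at most $4$ in $\theta$. It is antisymmetric, so its $\theta$-mean has the form
$\Omega(z,\varrho)e_\theta$. The equation
$k(\theta+\omega/2)-k(\theta-\omega/2)=f_2-\Omega e_\theta$ has a symmetric solution.
The change of variables $\mathrm{id}+t^2k$ commutes with the reversor and turns the
map into
\[
(\theta,z,\varrho)\mapsto(\theta+\omega+t^2\Omega(z,\varrho),z,\varrho)+O(t^3).
\]

To find $\Omega$, note that in these variables
\[
x=t(z-m\varrho\cos\theta)+O(t^3),\qquad
P\sin\omega=t\varrho\sin\theta+t^3\Pi(\theta,z,\varrho)+O(t^4)
\]
for some function $\Pi$. By \eqref{e:rec}, $P\circ S+P\circ S^{-1}=2\Gamma(x)P$. The
terms of order $t^3$ in this identity give
\[
\Pi(\theta+\omega)+\Pi(\theta-\omega)-2\cos\omega\,\Pi(\theta)
=\big[2\Omega\sin\omega-c^2\ell\,(z-m\varrho\cos\theta)^2\big]\varrho\sin\theta .
\]
The left side has no first harmonic. Taking the coefficient of $\sin\theta$ on the
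right, we get
\[
\Omega=\frac{c^2\ell}{2\sin\omega}\Big(z^2+\frac{m^2\varrho^2}4\Big).
\]
This form is positive definite, so Corollary~\ref{c:torus} applies with $\eps=t^2$.

\emph{The parabolic case $c^2\ell=2$.} Now $\Gamma(x)=1-x^2+O(x^4)$. Put
\[
x=t\xi_1,\qquad 2bP=t^2\xi_2,\qquad 2bQ=t^3\xi_3 .
\]
By \eqref{e:S}, $Q'-Q=(\Gamma(x')-1)P'+(\Gamma(x)-1)P$. So $S$ becomes
$\mathrm{id}+tZ+O(t^2)$, where $Z$ is the vector field
\[
\dot\xi_1=\xi_2,\qquad\dot\xi_2=\xi_3,\qquad\dot\xi_3=-2\xi_1^2\xi_2 .
\]
The function $C=\xi_3+\frac23\xi_1^3$ is a first integral, and
$\ddot\xi_1=C-\frac23\xi_1^3$ describes motion in a strictly convex potential well. So
every orbit off the $\xi_1$-axis is periodic, with two turning points.

Take the polar lift with $\xi_3+i\xi_2=\varrho e^{i\vartheta}$. Since $S$ fixes the
axis, the expansion $\mathrm{id}+tZ+O(t^2)$ holds for the lift too, and
$\dot\vartheta=\cos^2\vartheta+2\xi_1^2\sin^2\vartheta$. Off the circle
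$\xi_1=\varrho=0$, every lifted orbit of $Z$ is periodic and crosses $\vartheta=0$
transversally, once per period. This includes the orbits in $\varrho=0$.

Label an orbit by the values $(z,\varrho)$ of $(\xi_1,\varrho)$ at that crossing. Let
$2\pi/\Omega(z,\varrho)$ be its period, and let $\theta$ be $\Omega$ times the time
elapsed since the crossing. In these smooth coordinates $Z=\Omega\,\partial_\theta$,
and the reversor is $\theta\mapsto-\theta$. The dilation
$\xi_j\mapsto\lambda^j\xi_j$ maps orbits to orbits and divides periods by $\lambda$.
Hence $\Omega(\lambda z,\lambda^3\varrho)=\lambda\Omega(z,\varrho)$; as a function of
$\xi$, the frequency tends to $0$ at the origin and to infinity at infinity.
Corollary~\ref{c:torus} applies with $\omega=0$ and $\eps=t$.

\emph{Conclusion.} In both cases, for all small $t$, the rescaled lift has an
invariant torus. The torus encloses an open region $U$ that is bounded uniformly in $t$
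and contains the circle lying over the origin. The image of $U$ is a bounded open set
with the same boundary, so it equals $U$. The projection of $U$ to phase space is thus
an $S$-invariant neighborhood of the periodic state, of diameter $O(t)$. Its interior
is invariant as well.
\end{proof}

For the uniform disc on the unit square torus, where $L=1$ and $c^2=2/3$,
Wojtkowski's orbit is therefore Lyapunov stable exactly when $1/3\le R<1/2$.

\end{document}
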